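\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\dalt{\operatorname{dalt}}

\begin{document}

\title{Turaev genus and the cores of alternating decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armond and Lowrance showed that the reduced alternating decomposition graphs of a given Turaev genus $g$ form finitely many classes, and listed the classes for $g\leq 2$. We give a normal form for these classes and find its largest size for every $g\geq 2$: it has at most $6g-6$ vertices and $12g-12$ edges, and both bounds are attained. There are exactly $55$ classes of genus three, and the number of classes grows exponentially with $g$. We also prove that a non-split link of Turaev genus $g\geq2$ has a mutant with dealternating number at most $\frac72(g-1)$.
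\end{abstract}

\maketitle

\section{Introduction}

Turaev \cite{Tur} attached a closed oriented surface to each link diagram $D$ in order to compare the span of the Jones polynomial with the crossing number. Its genus is written $g_T(D)$. The minimum over all diagrams of a link $L$ is the Turaev genus $g_T(L)$, which vanishes exactly for alternating links \cite{DFKLS}. This paper concerns the structure of diagrams of a given genus.

Call an edge of $D$ \emph{non-alternating} if it runs between two overpasses or between two underpasses. Thistlethwaite \cite{Thi} cuts $D$ into maximal alternating regions along disjoint simple closed curves. Each non-alternating edge crosses two of the curves, and no other edge meets them. The \emph{alternating decomposition graph} $G$ has the curves as its vertices and the non-alternating edges as its edges. Armond and Lowrance \cite{AL} prove that the graphs arising in this way are the planar bipartite graphs with even degrees, and that $g_T(D)$ depends only on $G$. We may therefore write $g_T(G)$.

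We call $G$ \emph{reduced} if it has no isolated vertex and its components are $3$-edge-connected. (This leaves out the one-vertex graph of an alternating diagram.) A \emph{doubled path} of length $k$ is a path with $k$ edges, each of them doubled, whose interior vertices have degree four in $G$. Two graphs are \emph{doubled path equivalent} if they are related by a sequence of changes in the positive lengths of doubled paths. The intermediate graphs need not be bipartite. By a \emph{class} we mean a doubled path equivalence class of reduced alternating decomposition graphs.

The main classification theorems of \cite{AL} say that there is one class of genus one, that there are five of genus two, and that there are finitely many of each genus. Kim \cite{Kim} independently classified prime diagrams of genus one and two, keeping track of the planar embedding as well. The finiteness proof in \cite{AL} bounds the nullity of the underlying simple graph by $3g$, but it does not determine how large a representative has to be. We know of no list beyond genus two; see the survey \cite{KK}.

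Our first theorem gives a normal form with optimal size bounds in every genus. A \emph{core} is a nonempty planar graph $K$ without isolated vertices whose edges are of two kinds, \emph{threads} and \emph{bands}, such that the following hold.
\begin{enumerate}
\item[(C1)] The threads form a simple bipartite graph with even degrees.
\item[(C2)] Counting each band as two edges, every edge cut of a component of $K$ has at least four edges.
\item[(C3)] No vertex has two non-loop bands as its only edges.
\end{enumerate}
Bands may be loops or may be parallel to other edges. We always count a band twice in degrees and in the number of edges $e(K)$. To obtain a \emph{realization} of $K$, subdivide each band into a path of any positive length (at least two for a loop) and double the edges of that path.

\begin{theorem}\label{thm:main}
The classes correspond bijectively to the isomorphism types of cores. The class of a core $K$ consists of its bipartite realizations. If this class has Turaev genus $g\geq2$, then:
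\begin{enumerate}
\item $K$ has at most $6g-6$ vertices, $12g-12$ edges and $3g-3$ bands;
\item the class contains a graph with at most $6g-6+2\lfloor g/2\rfloor$ vertices;
\item every graph in the class without a doubled path of length three has at most $8g-8$ vertices and $16g-16$ edges.
\end{enumerate}
Each of these bounds is best possible for every $g\geq2$.
\end{theorem}

Cores also let us carry the explicit classification one genus further.

\begin{theorem}\label{thm:three}
There are exactly $55$ classes of Turaev genus three. Five have disconnected cores, nine have connected cores with a loop or a cut vertex, and the other $41$ are those of Table~\ref{table}.
\end{theorem}

Thus the number $N(g)$ of classes of genus $g$ begins $1,5,55$.

\begin{theorem}\label{thm:growth}
The limit $\mu=\lim_{g\to\infty}N(g)^{1/g}$ exists, and $256/27\leq\mu\leq 8^{12}$.
\end{theorem}

The \emph{dealternating number} $\dalt(L)$ is the least number of crossing changes that make some diagram of $L$ alternating. Abe and Kishimoto \cite{AK} prove that $g_T(L)\leq\dalt(L)$. Armond and Lowrance \cite[Corollary 1.3]{AL} show that a link of Turaev genus one has a mutant with dealternating number at most one. We obtain a linear converse to the Abe--Kishimoto inequality, up to mutation, in all higher genera.

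\begin{theorem}\label{thm:mutant}
Let $L$ be a non-split link with $g_T(L)=g\geq2$. Some mutant $L'$ of $L$ has a diagram of Turaev genus $g$ with at most $12g-12$ non-alternating edges, and
\[\dalt(L')\leq\tfrac72(g-1).\]
\end{theorem}

We do not find a formula for $N(g)$ or the value of $\mu$, and we do not claim that the constant $\frac72$ is optimal.

The proofs use the planar dual of $G$, which is the non-alternating skeleton of Bae and Morton \cite{BM}. They observed that the state circles can be read from it as zigzags, the left-right paths of Shank \cite{Sha}. Collapsing ladders to obtain finitely many reduced forms is a familiar device; see for example \cite{GS}. The main new ingredient is a local lower bound on the lengths of the faces and zigzags through an edge.

Section~\ref{sec:surface} recalls the Turaev surface and its zigzags. Section~\ref{sec:cores} constructs cores, and Section~\ref{sec:zigzag} proves the edge bounds. Section~\ref{sec:simple} describes the simple graphs needed in genus three. The four theorems are proved in Section~\ref{sec:class}.

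\section{The Turaev surface}\label{sec:surface}

If a connected diagram $D$ has $c$ crossings, and its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles, then
\begin{equation}\label{eq:states}
2g_T(D)=2+c-s_A-s_B.
\end{equation}
We use the following facts, which are Proposition 3.5 with Theorem 3.8, Corollary 3.9, and Proposition 4.2 in the arXiv version of \cite{AL}.

\begin{theorem}[Armond--Lowrance]\label{thm:AL}
Let $G$ be an alternating decomposition graph.
\begin{enumerate}
\item Embed each component of $G$ in a sphere, thicken it to a ribbon graph, and give every edge a half twist. The resulting surface has total genus $g_T(G)$.
\item Deleting two parallel edges lowers $g_T(G)$ by one if it preserves the number of components, and leaves $g_T(G)$ unchanged otherwise.
\item Every non-split non-alternating link $L$ has a diagram of genus $g_T(L)$ whose alternating decomposition graph is reduced.
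\end{enumerate}
\end{theorem}

By (1), the genus is additive under disjoint union and under gluing two graphs at one vertex.

Suppose that $G$ is connected and has an edge. Embed it in the sphere and let $H$ be its dual. We identify the edges of $H$ with those of $G$, and the faces of $H$ with the vertices of $G$. The graph $H$ is bipartite with even degrees, and it is simple exactly when $G$ is reduced. Color its vertices black and white. Give its faces signs so that every edge separates faces of opposite signs.

A \emph{corner} of $H$ is an angle between consecutive edges at a vertex. It has type $A$ if it lies at a black vertex in a positive face or at a white vertex in a negative face. Otherwise it has type $B$. Each end of an edge touches one corner of each type. Following the corners of one type therefore splits the edges into closed trails, which we call \emph{zigzags}. They turn alternately left and right, in $G$ as well as in $H$, and they are the boundary circles of the twisted ribbon graph.

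A \emph{cell} is a face of $H$ or a zigzag, and $|X|$ denotes the length of a cell $X$. Each edge lies on four different cells: a face of each sign and a zigzag of each type. Write $v$, $e$ and $z$ for the numbers of vertices of $G$, edges and zigzags, and put $g=g_T(G)$. Theorem~\ref{thm:AL}(1) gives
\begin{equation}\label{eq:euler}
v-e+z=2-2g.
\end{equation}
The cell lengths add up to $4e$, so
\begin{equation}\label{eq:GB}
\sum_X(|X|-4)=8(g-1).
\end{equation}

The curves in the next proof are the Heegaard curves of Armond, Druivenga and Kindred \cite{ADK}.

\begin{lemma}\label{lem:rank}
Let $M$ be the matrix that counts the edges between each black and each white vertex of $H$. Then $g_T(G)$ is the rank of $M$ modulo $2$. In particular, $g_T(G)=0$ if and only if any two faces of $G$ share an even number of edges.
\end{lemma}
\begin{proof}
Push the boundary of each face of $G$ into the ribbon graph. After the twisting, two of these curves cross once for each edge that their faces share, and nowhere else. The curves span the cycle space of $G$, so they span the mod $2$ homology of the capped surface. Their intersection matrix $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ therefore has rank $2g$.
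\end{proof}

\section{Cores of alternating decomposition graphs}\label{sec:cores}

The \emph{pieces} of a core $K$ are the components of the graph formed by all vertices and all threads. A piece is \emph{trivial} if it is a single vertex. Every piece is a simple alternating decomposition graph. Let $Q$ be the graph obtained by shrinking each piece to a vertex, so that the edges of $Q$ are the bands. Let $\nu$ be the nullity of $Q$.

\begin{proposition}\label{prop:genus}
A core $K$ has a bipartite realization in which at most $\nu$ bands have length two and the rest have length one. Every bipartite realization has Turaev genus
\[g(K)=\nu+\sum_R g_T(R),\]
where $R$ runs over the pieces.
\end{proposition}
\begin{proof}
Choose a spanning forest of $Q$. Properly two-color the pieces so that each band in the forest joins different colors. Give a band length one if its ends have different colors, and length two otherwise. This proves the first claim.

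In any bipartite realization, delete one at a time the parallel pairs that come from bands. Exactly $\nu$ deletions preserve the number of components, and what remains is the pieces together with isolated vertices. Now apply Theorem~\ref{thm:AL}(2).
\end{proof}

\begin{proposition}\label{prop:bijection}
Sending a core to the set of its bipartite realizations is a bijection from isomorphism types of cores to classes.
\end{proposition}
\begin{proof}
Given a loopless graph $G$, replace each maximal set of $m$ parallel edges by $\lfloor m/2\rfloor$ bands, and by one thread if $m$ is odd. Then suppress the vertices that violate (C3), merging two bands each time. The result $K(G)$ is well defined up to isomorphism. Lengthening a doubled path subdivides a band, so equivalent graphs have the same $K(G)$. If $G$ is a reduced alternating decomposition graph, then its cuts are even and so have at least four edges. Hence $K(G)$ is a core, and $G$ realizes it.

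Conversely, a realization $G$ of a core $K$ is planar, has even degrees and $4$-edge-connected components, and satisfies $K(G)\cong K$. Any two realizations have a common lengthening. A bipartite one exists by Proposition~\ref{prop:genus}.
\end{proof}

For a connected simple alternating decomposition graph $R$ with an edge, let $t(R)$ be the number of vertices of degree two. Euler's formula gives
\[\sum_u(4-\deg u)=8+\sum_f(|f|-4),\]
where $u$ and $f$ run over the vertices and faces of $R$. Thus $t(R)\geq4$, with equality only if all other vertices have degree four and all faces are quadrilaterals (compare \cite[Lemma 3.6]{AL}).

Let $K$ be connected. For a piece $R$, let $d(R)$ be the number of band ends on $R$, and define its \emph{weight} to be $w(R)=2g_T(R)+d(R)-2$. Proposition~\ref{prop:genus} gives
\begin{equation}\label{eq:weights}
\sum_R w(R)=2g(K)-2.
\end{equation}
By (C2), every vertex of degree two in a piece carries a band. So a nontrivial piece has $d(R)\geq t(R)\geq4$ and $w(R)\geq2$. A trivial piece has $d(R)\geq3$ and $w(R)\geq1$, unless $K$ is a single loop. In particular the loop is the only core of genus one, which recovers \cite[Theorem 1.2]{AL}.

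\begin{example}\label{ex:necklace}
Label the vertices of the cycle $C_4$ by $1,2,3,4$ in order. In $K_{2,4}$, call the vertices $x,y$ of degree four \emph{hubs} and the other vertices $a,b,c,d$ \emph{spokes}. Both graphs have genus zero by Lemma~\ref{lem:rank}. We define three \emph{beads}, each with two terminals:
\begin{itemize}
\item $\mathsf P$ consists of two terminals joined by two bands;
\item $\mathsf C$ has threads $C_4$, the band $24$, and terminals $1,3$;
\item $\mathsf K$ has threads $K_{2,4}$, the band $ab$, and terminals $c,d$.
\end{itemize}
A \emph{ring} of beads is formed by joining consecutive terminals cyclically with bands. Rings are planar, and they are cores.

For $g\geq2$, the ring of $g-1$ copies of $\mathsf K$ has $6g-6$ vertices, $8g-8$ threads and $2g-2$ bands. It has $\nu=g$, so its genus is $g$.
\end{example}

\section{Zigzags of reduced graphs}\label{sec:zigzag}

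In this section $G$ is connected and reduced, so $H$ is simple and bipartite. Every cell is a closed trail of even length at least four. A cell of length four or six is a cycle. Call a cell \emph{long} if its length exceeds four.

Suppose that a zigzag $Z$ is a cycle. The corners it uses at black vertices lie on one side of $Z$, and those at white vertices lie on the other. So one side, the \emph{white side}, has interior edges that can meet $Z$ only at white vertices. The interior edges of the \emph{black side} can meet $Z$ only at black vertices. It follows that $Z$ has no chord, and that edges interior to different sides have no common vertex.

Both of the following lemmas also hold with the colors exchanged.

\begin{lemma}\label{lem:big}
Let $bw$ be an edge of $H$ whose ends both have degree greater than two. Suppose that it lies on a zigzag $Z=bwb'w'$ of length four, and let $Z'$ be its other zigzag.
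\begin{enumerate}
\item Each side of $Z$ has at least two edges of $Z'$ in its interior.
\item $|Z'|\geq8$.
\item If $H$ contains no $K_{2,3}$, then both faces at $bw$ are long.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $b$ to be black. At $b$ and at $w$, the zigzag $Z'$ uses the corner next to $bw$ that $Z$ does not use. Since both degrees exceed two, $Z'$ contains a path $b_1wbw_1$ with $b_1$ interior to the white side and $w_1$ interior to the black side. Two edges of $Z'$ at each of $b_1$ and $w_1$ give (1).

The vertices $b_1$ and $w_1$ are not adjacent, so $|Z'|\neq4$. If $|Z'|=6$, then $Z'$ is a cycle that returns from $w_1$ to $b_1$ through an edge of $Z$. It must be $b_1wbw_1b'w'$, and then $wb'$ is a chord of $Z'$. This proves (2).

The face at $bw$ on the white side contains $b_1wbw'$. If it is a quadrilateral, then $w$ and $w'$ have the three common neighbors $b,b',b_1$. The other face is treated symmetrically, which proves (3).
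\end{proof}

\begin{lemma}\label{lem:two}
Let $b$ be a vertex of degree two with neighbors $w,w'$. The four cells through $bw$ form two \emph{couples}. Each couple consists of a face and a zigzag that share a trail $b_1wbw'b_2$, and it is of one of the following types.
\begin{enumerate}
\item[(i)] $b_1\neq b_2$, and both cells are long.
\item[(ii)] $b_1=b_2$ has degree greater than two, and one of the cells has length at least eight.
\item[(iii)] $b_1=b_2$ has degree two, and both cells are the cycle $wbw'b_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a face at $b$, and let $b_1wbw'b_2$ be the part of its boundary around $b$. The zigzag through the other corner at $b$ uses the corners of $X$ at $w$ and $w'$, so it contains the same trail. If $b_1\neq b_2$, then both cells are long.

If $b_1=b_2$, then each cell contains a closed subtrail of length four, so its length is four or at least eight. The two cells leave the edge $w'b_1$ through different corners at $b_1$. Both close up immediately exactly when $\deg b_1=2$.
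\end{proof}

Call a vertex of $G$ \emph{doubled} if it has degree four and its edges form two parallel pairs. The face in a couple of type (iii) is a doubled vertex of $G$. Call $G$ \emph{short} if no two doubled vertices are adjacent. For an edge $\epsilon$, put
\[\kappa(\epsilon)=\sum_{X\ni\epsilon}\Bigl(1-\frac4{|X|}\Bigr),\]
summing over its four cells. By \eqref{eq:GB}, $\sum_\epsilon\kappa(\epsilon)=8(g-1)$.

\begin{proposition}\label{prop:short}
If $G$ is short, of genus $g$ and with core $K$, then
\[e(G)\leq16(g-1)\qquad\text{and}\qquad e(K)\leq12(g-1).\]
\end{proposition}
\begin{proof}
Every edge lies on two long cells or on a cell of length at least eight. If both of its ends in $H$ have degree greater than two, this follows from Lemma~\ref{lem:big}(2). Otherwise it follows from Lemma~\ref{lem:two}, since two couples of type (iii) would give adjacent doubled vertices. Hence $\kappa(\epsilon)\geq\frac12$ for every edge, and the first inequality follows.

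For the second, give charge $\frac12$ to each edge of $G$ at a doubled vertex, and charge $1$ to every other edge. Passing to $K$ suppresses the doubled vertices and removes two edges for each, so the total charge is $e(K)$. Let each edge share its charge equally among its long cells. By \eqref{eq:GB}, it suffices to show that a long cell $X$ receives at most $\frac32(|X|-4)$.

Call an edge \emph{heavy} if it has charge $1$ and only one long cell. Any other edge gives at most $\frac12$ to a cell. So a long cell without heavy edges receives at most $\frac12|X|\leq\frac32(|X|-4)$.

An edge of charge $1$ at a vertex of degree two in $H$ has no couple of type (iii), so it has two long cells. Thus both ends of a heavy edge have degree greater than two. By Lemma~\ref{lem:big}, its long cell is a zigzag $Z'$ with $|Z'|\geq8$, and its other zigzag has length four.

Fix such a $Z'$. Let $\mathcal Z$ be the set of zigzags of length four through heavy edges of $Z'$. These all have the same type, so they are edge-disjoint. Hence each of them lies in one closed side of any other. Choose $Z\in\mathcal Z$. Inside each of its two sides, choose a disk that is minimal among the sides of members of $\mathcal Z$. No heavy edge of $Z'$ is interior to such a disk, since its zigzag of length four would bound a smaller one. By Lemma~\ref{lem:big}(1), each of the two disks has two edges of $Z'$ in its interior. So at least four edges of $Z'$ are not heavy, and $Z'$ receives at most $|Z'|-2\leq\frac32(|Z'|-4)$.
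\end{proof}

\begin{proposition}\label{prop:K23}
Suppose that $H$ contains no $K_{2,3}$ and is not a $4$-cycle. Then the numbers of edges and vertices of $G$ satisfy
\[e\leq12(g-1)\qquad\text{and}\qquad e-v\leq7(g-1).\]
\end{proposition}
\begin{proof}
We claim that every edge lies on two long zigzags, or on a long zigzag and a long face, or on two cells of length at least eight. If both ends have degree greater than two, use Lemma~\ref{lem:big}. At a vertex $b$ of degree two, the claim is clear if some couple has type (i). If neither does, then both couples have the same vertex $b_1$, because there is no $K_{2,3}$. Then $w$ and $w'$ have degree two. Since $H$ is not a $4$-cycle, $\deg b_1>2$, and both couples have type (ii). This proves the claim.

Write $\kappa=\kappa_F+\kappa_Z$ for the contributions of the faces and of the zigzags. In each of the three cases,
\[\kappa\geq\tfrac23\qquad\text{and}\qquad7\kappa-2\kappa_F=5\kappa_F+7\kappa_Z\geq4.\]
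Sum these over the edges, using $\sum\kappa=8(g-1)$ and $\sum\kappa_F=2e-4v$.
\end{proof}

\section{Simple graphs of small Turaev genus}\label{sec:simple}

Throughout this section $R$ is a connected simple alternating decomposition graph with an edge. Let $T_n$ be the graph with vertices $p_i,q_i$ for $0\leq i\leq n$, in which both of $p_i,q_i$ are joined to both of $p_{i+1},q_{i+1}$. Thus $T_1=C_4$ and $T_2=K_{2,4}$.

\begin{lemma}\label{lem:four}
If $t(R)=4$ and $g_T(R)\leq1$, then $R=T_n$ with $n\leq4$. The genus is zero for $n=1,2$ and one for $n=3,4$.
\end{lemma}
\begin{proof}
Make each face of $R$ a unit square, and take the double cover of the sphere branched at the four vertices of degree two. This is a flat torus tiled by the standard grid, and we may take the deck transformation to be $p\mapsto-p$. Its fixed points are vertices, so the torus is $\mathbb R^2/2\Lambda$ for a sublattice $\Lambda\subset\mathbb Z^2$. If $\Lambda$ has index $n$, then $R$ has $4n$ edges and $2n+2$ vertices.

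Let $m_\pm$ be the index of $\Lambda+\mathbb Z(1,\pm1)$ in $\mathbb Z^2$. The zigzags lift to the staircases between consecutive diagonals of the grid. The torus has $2m_\pm$ staircases in the direction $(1,\pm1)$. The deck transformation sends the one between diagonals $k$ and $k+1$ to the one between $-k-1$ and $-k$, so it pairs them freely. Hence $R$ has $m_++m_-$ zigzags, and \eqref{eq:euler} gives
\[2g_T(R)=2n-m_+-m_-.\]

If $\Lambda$ contains neither $(1,1)$ nor $(1,-1)$, then $m_\pm\leq n/2$ and $2g_T(R)\geq n\geq2$. So $n=2$, and $\Lambda$ is $\mathbb Z\times2\mathbb Z$ or $2\mathbb Z\times\mathbb Z$. In both cases $R$ has parallel edges, a contradiction.

By symmetry, we may therefore assume that $\Lambda$ is spanned by $(1,1)$ and $(n,0)$. Then $2g_T(R)=n-\gcd(n,2)$. The torus has $2n$ diagonals with two vertices each, and consecutive diagonals are completely joined. The deck transformation fixes the vertices on diagonals $0$ and $n$, and the quotient is $T_n$.
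\end{proof}

Let $S$ and $S'$ be graphs with chosen vertices $s$ and $s'$ of degree two. Form $S\vee S'$ by identifying $s$ with $s'$. Form $S\#S'$ by deleting $s$ and $s'$ and joining the two neighbors of $s$ to the two neighbors of $s'$ by a matching. For $S,S'\in\{C_4,K_{2,4}\}$ the choices do not matter, and we obtain six graphs, including $C_4\#C_4=C_6$. Let $\Delta$ be the graph obtained from a triangle by doubling every edge and then subdividing all six edges once.

\begin{lemma}\label{lem:six}
If $g_T(R)=0$ and $t(R)\in\{5,6\}$, then $t(R)=6$. Moreover, $R$ is $K_{2,6}$, $\Delta$, or one of the graphs $S\vee S'$ and $S\#S'$ with $S,S'\in\{C_4,K_{2,4}\}$. All eight graphs have genus zero.
\end{lemma}
\begin{proof}
The last statement follows from Lemma~\ref{lem:rank}. If $R$ has a cut vertex, then it is glued there from two graphs $S,S'$ of genus zero, and $t(R)\geq t(S)+t(S')-2\geq6$. Equality and Lemma~\ref{lem:four} give $R=S\vee S'$ as stated. So assume that $R$ is $2$-connected.

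Two adjacent faces $f,f'$ share an even number $2k$ of edges, by Lemma~\ref{lem:rank}. Deleting these edges leaves $2k$ connected parts arranged cyclically. Each part has two attaching vertices, which are distinct unless the part is a single vertex. The boundary of $f$ runs between them along a path of even length. Indeed, every face other than $f,f'$ has its boundary in one part and shares an even number of edges with $f$.

Suppose that the cyclic arrangement can be cut into two arcs, each with an odd number of parts and more than one vertex. Shrinking either arc to a vertex gives a simple bipartite plane graph with even degrees, in which any two faces still share an even number of edges. Thus $R=S\#S'$ with $S,S'$ of genus zero. Then $t(R)=t(S)+t(S')-2$, and we conclude as before.

Such a cut exists if $k\geq3$. It exists for $k=2$ because $R\neq C_4$, and it exists for $k=1$ unless one part is a single vertex. So in the remaining case, every edge of $R$ has exactly one end of degree two. Then $R$ is obtained by subdividing each edge of a loopless graph with $t(R)\leq6$ edges and even degrees at least four. That graph has two or three vertices, and $R$ is $K_{2,6}$ or $\Delta$.
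\end{proof}

\section{Turaev genus classification results}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bijection is Proposition~\ref{prop:bijection}. For (1), first let $K$ be connected. The realization in Proposition~\ref{prop:genus} is short, since its doubled vertices are the midpoints of bands. So $e(K)\leq12g-12$ by Proposition~\ref{prop:short}. Each piece satisfies $d(R)\leq w(R)+2\leq3w(R)$, so \eqref{eq:weights} shows that there are at most $3g-3$ bands.

In general, a component of genus $g_i\geq1$ has at most $12g_i-10$ edges and $3g_i-2$ bands. So the same bounds hold when there are several components. All degrees are at least four, so $K$ has at most $e(K)/2\leq6g-6$ vertices.

The realization in Proposition~\ref{prop:genus} has at most $6g-6+\nu\leq7g-6$ vertices. If equality holds, then $K$ is $4$-regular, and so is the realization. A regular bipartite graph of positive degree has an even number of vertices, so $g$ is even. This proves (2).

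In a connected bipartite graph, two adjacent doubled vertices either form the whole graph or are the interior of a doubled path of length three. So each component of a graph as in (3) is short or consists of four parallel edges. Proposition~\ref{prop:short} gives the edge bound, after summing over components as above. The vertex bound follows because all degrees are at least four.

It remains to prove optimality. A bridgeless cubic planar graph with $2g-2$ vertices, all of whose edges are bands, is a core of genus $g$ with $3g-3$ bands. For the other bounds, use the ring of $g-1$ copies of $\mathsf K$ from Example~\ref{ex:necklace}. It has $6g-6$ vertices and $12g-12$ edges. Giving every band length two yields a graph that attains both bounds in (3).

In any bipartite realization of this ring, the spokes of one bead all have the same color. So each of the $g-1$ bands inside a bead has even length, and the $g-1$ bands between beads have even total length. This forces at least $g-1$ additional vertices, and at least $g$ when $g$ is even. Hence (2) is optimal.
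\end{proof}

Call a core \emph{$2$-connected} if it is connected and has no loop or cut vertex. Table~\ref{table} uses the labels of Example~\ref{ex:necklace}, with primes for a second copy. The letters $u,u'$ denote trivial pieces. In $S\vee S'$ and $S\#S'$, the chosen vertex is $1$ in $C_4$ and $d$ in $K_{2,4}$. The vertices of degree two in $\Delta$ are $a,a'$ on the first side of the triangle, $b,b'$ on the second and $c,c'$ on the third.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|p{7.2cm}|c}
Row&Threads&Bands&Count\\\hline
1&none&four parallel bands; a triangle with two sides repeated; $K_4$; a $4$-cycle with two opposite sides repeated&4\\
2&as in the beads&the rings $\mathsf{PC}$, $\mathsf{PK}$, $\mathsf{CC}$, $\mathsf{CK}$, $\mathsf{KK}$&5\\
3&$C_4$&$\{u1,u2,u3,u4\}$, $\{u1,u2,uu',u'3,u'4\}$&2\\
4&$C_4\sqcup C_4$&$\{11',22',33',44'\}$&1\\
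5&$C_4$&$\{12,u1,u3,u4\}$, $\{13,u1,u2,u4\}$, $\{24,u1,u1,u3\}$&3\\
6&$K_{2,4}$&$\{ab,uc,uc,ud\}$, $\{ab,uc,ud,ux\}$&2\\
7&$C_4$&$\{12,13,14\}$, $\{12,23,34\}$, $\{12,24,43\}$, $\{13,32,24\}$, $\{13,13,24\}$&5\\
8&$K_{2,4}$&$\{ab,bc,cd\}$, $\{ab,ab,cd\}$, $\{xa,ab,cd\}$, $\{xa,bc,cd\}$, $\{xy,ab,cd\}$, $\{xa,xb,cd\}$, $\{xa,yb,cd\}$&7\\
9&$S\vee S'$, $S\#S'$&$24$ or $ab$ on each side, and one band joining the two remaining vertices of degree two&6\\
10&$C_4\vee C_4$&$\{22',33',44'\}$&1\\
11&$K_{2,6}$&a perfect matching of the vertices of degree two&1\\
12&$\Delta$&$\{aa',bb',cc'\}$, $\{aa',bc,b'c'\}$&2\\
13&$T_3$, $T_4$&$\{p_0q_0,p_nq_n\}$&2
\end{tabular}
\medskip
\caption{The $41$ two-connected cores of Turaev genus three. In row 9, $S,S'\in\{C_4,K_{2,4}\}$.}\label{table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By \cite[Theorem 1.4]{AL}, there are four connected cores of genus two. One is a vertex with two loops. The other three are $2$-connected: three parallel bands, $C_4$ with bands $13,24$, and $K_{2,4}$ with bands $ab,cd$. A disconnected core of genus three is one of these four together with a separate loop, or is three separate loops. This gives five cores.

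Suppose that $K$ is connected but not $2$-connected. The blocks of a bipartite realization are reduced, and their genera add up to three. Three blocks of genus one either share a vertex or form a chain, which gives two cores. Otherwise $K$ is obtained from a $2$-connected core of genus two by attaching a loop, either at a vertex or at a new vertex subdividing a band. Up to symmetry, the three cores above have $2$, $2$ and $3$ such positions. This gives nine cores in all.

Each entry of Table~\ref{table} is planar by inspection. It satisfies (C2), because no band is a bridge and the sides of any two-edge cut of a piece are joined by a path avoiding the threads of that piece. Its genus is three by Proposition~\ref{prop:genus}. The entries are distinguished by their threads and the positions of their bands.

Now let $K$ be any $2$-connected core of genus three. We show that it is in the table, using two restrictions.
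\begin{enumerate}
\item[(a)] A band cannot join two adjacent vertices of degree two in a piece if they carry no other band. This follows from (C2).
\item[(b)] Three vertices with two common neighbors cannot all be adjacent to a connected subgraph that avoids these five vertices. Otherwise $K$ has a $K_{3,3}$ minor.
\end{enumerate}
The weights of the pieces add up to four by \eqref{eq:weights}.

\smallskip
\noindent\textbf{Case 1:} All pieces are trivial. The numbers of bands at the vertices are $(4,4)$, $(4,3,3)$ or $(3,3,3,3)$. The loopless $2$-connected graphs with these degrees are those in row 1.

\smallskip
\noindent\textbf{Case 2:} A nontrivial piece $R$ has weight two. By Lemma~\ref{lem:four}, $R$ is $C_4$ or $K_{2,4}$, with one band end at each vertex of degree two. The rest of $K$ is a vertex with four bands, or two vertices with three bands each, or a second piece like $R$.

If a band has both ends on $R$, then by (a) it makes $R$ a bead $\mathsf C$ or $\mathsf K$. Since there are no loops, the rest of $K$ is also a bead. This gives row 2. Otherwise four bands leave $R$, and the rest of $K$ is connected. By (b), every nontrivial piece is $C_4$. Planarity then leaves only the wheel and the prism of row 3 and the cube of row 4.

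\smallskip
\noindent\textbf{Case 3:} A nontrivial piece $R$ has weight three. Then $R$ has genus zero and five band ends, so it is $C_4$ or $K_{2,4}$ by Lemmas~\ref{lem:four} and~\ref{lem:six}. The other piece is a vertex $u$ with three bands to $R$, and one band has both ends on $R$.

If $R=C_4$, let $1$ be the vertex with two band ends. Up to symmetry the internal band is $12$, $13$, $24$ or $23$, and (a) excludes the last. This gives row 5. If $R=K_{2,4}$, then $u$ meets at most two spokes by (b), and the internal band joins the other two. This gives row 6.

\smallskip
\noindent\textbf{Case 4:} There is a single piece $R$, of genus zero, with three bands.

Let $R=C_4$. The bands cover all four vertices. They form a star, or a path using zero, one or two diagonals, or a repeated band together with a disjoint band. In the last case both are diagonals, by (a). This gives row 7.

Let $R=K_{2,4}$. The bands cover all four spokes, so at most two band ends are at hubs. If none is, then (b) excludes a star, and the first two entries of row 8 remain. If one is, take its band to be $xa$. The spoke with two ends is either $a$ or another spoke, which gives the next two entries. If two ends are at hubs, then each spoke has one end, which gives the last three.

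Otherwise $R$ is as in Lemma~\ref{lem:six}, and the bands form a perfect matching of its six vertices of degree two. For $S\vee S'$ and $S\#S'$, either one or three bands run between the two sides. If one does, then (a) determines the matching up to symmetry, which gives row 9. If three do, then $S=S'=C_4$ by (b). On $C_6$, the matchings allowed by (a) give only $K_{3,3}$ and the prism, and the prism is already in row 9. On $C_4\vee C_4$, the matching is that of row 10 or is symmetric to $\{23',32',44'\}$. In the latter, contracting $44'$ produces a $K_{3,3}$ with sides $\{1,3,3'\}$ and $\{2,2',4\}$.

On $K_{2,6}$ all matchings are equivalent, which gives row 11. On $\Delta$, the number of bands among $aa',bb',cc'$ is three, one or zero. The first two possibilities give row 12. In the third, contracting the bands produces $K_{3,3}$.

\smallskip
\noindent\textbf{Case 5:} There is a single piece $R$, of genus one, with two bands. By Lemma~\ref{lem:four}, $R=T_n$ with $n=3$ or $4$. If the bands ran from $\{p_0,q_0\}$ to $\{p_n,q_n\}$, then (b) would fail for $p_0,q_0,p_2$ and their common neighbors $p_1,q_1$. This leaves row 13.

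\smallskip
The total is $5+9+41=55$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $c(g)$ be the number of connected cores of genus $g$. Let $r(g)$ be the number of isomorphism types of such cores with an ordered pair $(s,t)$ of marked vertices, possibly equal. Theorem~\ref{thm:main} gives $c(g)\leq r(g)\leq36g^2c(g)$.

Given $(K,s,t)$ and $(K',s',t')$ of genera $g$ and $h$, join $t$ to $s'$ by two bands and mark $(s,t')$. The result is a core of genus $g+h+1$. The pairs of parallel bands that form a cut separating $s$ from $t'$ are linearly ordered, and the genus on the side of $s$ increases strictly along this order. So $g$ identifies the new pair, and
\[r(g+h+1)\geq r(g)r(h).\]
By Fekete's lemma applied to $r(n-1)$, the sequences $r(g)^{1/g}$ and $c(g)^{1/g}$ have a common limit $\mu$, possibly infinite.

A connected core is determined by the graph obtained by doubling its bands. That graph is planar, has even degrees, and has at most $12g$ edges. There are $3\cdot2^{m-1}(2m)!/(m!(m+2)!)\leq8^m$ rooted planar maps with $m$ edges and even degrees \cite{Tut63}. Hence $\mu\leq8^{12}$.

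Every $3$-connected cubic planar graph with $2g-2$ vertices is a core of genus $g$ when all its edges are taken as bands. These graphs are dual to simple triangulations, and there are $(256/27)^{g+o(g)}$ of them \cite{Tut62}. Hence $\mu\geq256/27$.

Finally, $N(g)\geq c(g)$, and
\[1+\sum_{g\geq1}N(g)x^g=\prod_{k\geq1}(1-x^k)^{-c(k)}\]
converges for $|x|<1/\mu$. Therefore $N(g)^{1/g}\to\mu$.
\end{proof}

The last step of the next proof pulls a strand around a tangle. For $2$-tangles this move appears in Jong's appendix to \cite{AK} and in \cite{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:mutant}]
For a connected diagram $D$, let $H(D)$ be the subgraph of the planar dual of $D$ formed by the duals of the non-alternating edges. Its components are the duals of the components of the alternating decomposition graph. By Theorem~\ref{thm:AL}(3), $L$ has a diagram $D$ of genus $g$ with $H(D)$ simple. Checkerboard color $D$, and give each crossing a sign according to the color of the two quadrants that its $A$-smoothing joins. An edge is non-alternating exactly when the crossings at its ends have opposite signs.

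Suppose that $H(D)$ contains three paths of length two between the same two vertices. Each pair of them is a circle that meets $D$ in four non-alternating edges and bounds a $2$-tangle. Give each end of such a tangle the sign of the first crossing it meets inside. If all four ends had the same sign for each of the three circles, then each path would have a constant sign on its left, and these three signs would be pairwise different. This is impossible. So one of the tangles has two ends of different signs.

The three mutations of this tangle, together with the identity, permute its ends transitively. They preserve the colors along the circle and the signs of the crossings. Choose one that moves an end to the position of an end of the other sign. The edge at that position becomes alternating, and no edge becomes non-alternating. The new diagram is connected. Its genus is still $g$ by \eqref{eq:states}, because mutation preserves $A$-smoothings and both planar pairings of the four ends.

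The new graph $H(D)$ is still simple. Indeed, the circle still meets four distinct faces, and the only non-alternating edges between two of these faces are among the four edges on the circle. Any other face lies on one side of the circle, where adjacencies have not changed.

Repeating this step, we reach a genus $g$ diagram $D'$ of a mutant $L'$ such that $H(D')$ is simple and contains no $K_{2,3}$. Let $G'$ be its alternating decomposition graph, with $v$ vertices and $e$ edges. Each component of $G'$ either satisfies Proposition~\ref{prop:K23} or consists of four parallel edges. In both cases a component of genus $g_i$ has $e_i\leq12g_i-8$ and $e_i-v_i\leq7g_i-5$. Apply Proposition~\ref{prop:K23} if $G'$ is connected, and add these inequalities otherwise. We obtain
\[e\leq12(g-1)\qquad\text{and}\qquad e-v\leq7(g-1).\]

It remains to show that $\dalt(L')\leq(e-v)/2$. Choose the larger color class $V$ in a bipartition of $G'$. Each vertex in $V$ is a curve $\gamma$ meeting $D'$ in some number $2n_\gamma$ of points. Near each such curve, replace a short arc of one strand by a spiral that runs once around $\gamma$, passing over all the other $2n_\gamma-1$ strands or under all of them. This does not change the link.

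Each non-alternating edge of $D'$ meets exactly one chosen curve, and so acquires an odd number of new crossings. The alternating edges acquire none. Hence all the original crossings have the same sign in the checkerboard coloring of the new diagram. The signs along each spiral alternate, and they all reverse when we exchange over and under. We can therefore arrange that only $n_\gamma-1$ of them differ from the sign of the original crossings. Changing these crossings makes the diagram alternating. Their number is
\[\sum_{\gamma\in V}(n_\gamma-1)=\frac e2-|V|\leq\frac{e-v}2\leq\frac72(g-1).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T. Abe and K. Kishimoto, \emph{The dealternating number and the alternation number of a closed $3$-braid}, J. Knot Theory Ramifications \textbf{19} (2010), 1157--1181.

\bibitem{ADK} C. Armond, N. Druivenga and T. Kindred, \emph{Heegaard diagrams corresponding to Turaev surfaces}, J. Knot Theory Ramifications \textbf{24} (2015); arXiv:1408.1304.

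\bibitem{AL} C. W. Armond and A. M. Lowrance, \emph{Turaev genus and alternating decompositions}, Algebr. Geom. Topol. \textbf{17} (2017), 793--830; arXiv:1507.02771.

\bibitem{BM} Y. Bae and H. R. Morton, \emph{The spread and extreme terms of Jones polynomials}, J. Knot Theory Ramifications \textbf{12} (2003), 359--373.

\bibitem{DFKLS} O. T. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. W. Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B \textbf{98} (2008), 384--399.

\bibitem{GS} R. Gurau and G. Schaeffer, \emph{Regular colored graphs of positive degree}, Ann. Inst. Henri Poincar\'e D \textbf{3} (2016), 257--320.

\bibitem{Kim} S. Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. \textbf{146} (2018), 875--890.

\bibitem{KK} S. Kim and I. Kofman, \emph{Turaev surfaces}, arXiv:1901.09995.

\bibitem{Sha} H. Shank, \emph{The theory of left-right paths}, Combinatorial Mathematics III, Lecture Notes in Math. \textbf{452}, Springer, 1975, 42--54.

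\bibitem{Thi} M. B. Thistlethwaite, \emph{An upper bound for the breadth of the Jones polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 451--456.

\bibitem{Tur} V. G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\bibitem{Tut62} W. T. Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\bibitem{Tut63} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963), 249--271.

\end{thebibliography}

\end{document}
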